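\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\Oc{{\mathcal O}}
\def\Ec{{\mathcal E}}
\def\Tc{{\mathcal T}}
\def\Vc{{\mathcal V}}
\def\Xc{{\mathcal X}}
\def\ago{{\mathfrak a}}
\def\bgo{{\mathfrak b}}
\def\jgo{{\mathfrak j}}
\def\mgo{{\mathfrak m}}
\def\pgo{{\mathfrak p}}
\def\qgo{{\mathfrak q}}
\def\sgo{{\mathfrak s}}
\def\eps{\varepsilon}
\def\ov{\overline}
\def\hot{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Kisin's criterion without patching: one level suffices}
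\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kisin's form of the Taylor--Wiles method uses sets of auxiliary primes of
every level. We prove that a single set suffices, and that its level can be
chosen in terms of the local deformation ring alone. This answers, for
Kisin's criterion, a question of Diamond that was settled only for smooth
local conditions. We also treat local deformation rings whose generic fibre
is singular or reducible. The level then grows linearly as the points under
consideration approach the singular locus, and this rate is optimal.
\end{abstract}

\maketitle

\subsection*{Notations.}
Let $\Oc$ be the ring of integers of a finite extension $E$ of $\Q_p$, with
uniformizer $\pi$. Complete local $\Oc$-algebras are assumed Noetherian, with
finite residue field. A \emph{point} of such an algebra $R$ is an
$\Oc$-algebra morphism $z:R\to\Oc_z$ to the ring of integers of a finite
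extension $E_z$ of $E$. Its kernel is $\pgo_z$, and $v_z(f)$ is the valuation
of $z(f)$, normalized by $v_z(\pi)=1$. The ring $R[1/p]$ is Jacobson, and its
maximal ideals are generated by the $\pgo_z$. The \emph{rank} of a module $M$
at $z$ is $\dim_{E_z}M\otimes_RE_z$. The valuation of an ideal is the least
valuation of its elements.

\section{Introduction}

The method of Taylor and Wiles \cite{TW} allows ramification at auxiliary
primes congruent to $1$ modulo $p^\ell$, and then passes to a limit over
$\ell$. For smooth local conditions, the commutative algebra behind this limit
is Diamond's criterion \cite[Theorem 2.1]{Di}. Kisin
\cite[Proposition 3.3.1]{Ki} extended it to the case where the local
conditions are described by a domain $B$ that is smooth only after inverting
$p$. Kisin's version underlies the proof of Serre's conjecture \cite{KW} and
the work on the Fontaine--Mazur conjecture in \cite{KiFM}.

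Both criteria require auxiliary data for every $\ell$. Diamond asked whether
one level is enough, and whether it can be bounded in terms of the number of
variables and the rank of the module \cite[Remark 2.2]{Di}. For Diamond's own
criterion the answer is due to Brochard \cite{Br}, whose proof of de Smit's
conjecture shows that $\ell=1$ will do. That result was extended by Brochard,
Iyengar and Khare \cite{BIK} and by Brochard \cite{Br2}; see \cite{BIK2} for
complexes. These works prove freeness, under a bound on an embedding dimension
which is not available when $B$ is singular. For singular $B$ the modules need
not be free, and to our knowledge no uniform bound on the level was known. We
prove that there is one. It depends on $B$, but not on the number of variables
or on the module.

Let $B$ be a flat complete local $\Oc$-algebra of dimension $d+1$, with the
same residue field as $\Oc$. Choose integers $g\ge0$ and $0\le h\le n:=d+g$,
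and a local morphism of $\Oc$-algebras
\[
S=\Oc[[y_1,\dots,y_n]]\longrightarrow R=B[[x_1,\dots,x_g]].
\]
Put $\ago=(y_1,\dots,y_h)\subset S$, $\sgo=(\pi)+\ago$ and $R_0=R/\ago R$.
For an $R$-module $M$, put $M_0=M/\ago M$. We say that $M$ \emph{has level
$N$} if $M$ is finite over $S$, the module $M/\sgo^NM$ is free over
$S/\sgo^N$, and $M_0$ has no $\pi$-torsion. Auxiliary primes congruent to $1$
modulo $p^{N-1}$ produce modules of level $N$; see Section~\ref{s:appl}.

\begin{thm}\label{t:main}
Assume that $B$ is a domain and that $B[1/p]$ is regular. There is an integer
$N$, depending only on $B$, with the following property. For any $g$, $h$ and
$S\to R$ as above, and any nonzero $R$-module $M$ of level $N$:
\begin{enumerate}[label=(\arabic*)]
\item $R$ is finite over $S$;
\item $M_0[1/p]$ is a faithful projective $R_0[1/p]$-module of constant rank.
\end{enumerate}
\end{thm}

\begin{cor}[see Theorem~\ref{t:kisin}]
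In Kisin's criterion, it is enough to have the auxiliary data for one integer
$\ell$, which depends only on the local deformation ring.
\end{cor}

Local deformation rings often have a reducible or singular generic fibre. To
cover them, let $B^e=B\hot_\Oc B$, and let $\jgo\subset B$ be the annihilator
of the functor $\Ext^{d+1}_{B^e}(B,-)$. For a point $z$ of $B$, or of a
$B$-algebra, put
\[
\delta(z)=v_z(\jgo).
\]
This number is finite when $B$ is regular at $z$ (Lemma~\ref{l:j}). It plays
the role of the valuation of the Jacobian ideal at $z$.

\begin{thm}\label{t:general}
For any $B$ there is a constant $C$, depending only on $B$, with the following
property. Take any $g$, $h$ and $S\to R$ as above, a real number $b\ge0$, and
an $R$-module $M$ of level $N\ge C(b+1)$. Let $\qgo$ be a minimal prime of
$B$, and let $z,z'$ be points of $R_0/\qgo R_0$ with $\delta(z)\le b$ and
$\delta(z')\le b$. Then:
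\begin{enumerate}[label=(\arabic*)]
\item the localization of $M_0$ at $\pgo_z$ is free over that of $R_0$;
\item $M_0$ has the same rank at $z$ and at $z'$;
\item if this rank is not zero, then $R/\qgo R$ is finite over $S$.
\end{enumerate}
\end{thm}

Proposition~\ref{p:sharp} shows that the level in Theorem~\ref{t:main} must
depend on $B$, that the regularity of $B[1/p]$ cannot be dropped there, and
that the linear dependence on $b$ in Theorem~\ref{t:general} is optimal. We do
not treat the complexes of Calegari and Geraghty \cite{CG}, or Taylor's
comparison of two deformation problems modulo $\pi$ \cite{Ta}.

Section~\ref{s:proof} contains the proofs, which have two parts. A Koszul
complex shows that a truncation of $M$ is free up to an error killed by
$\jgo$. This yields a locally constant rank function on a $p$-adic tube around
$\Spec R_0$. We then join the points of this tube by paths, with a bound on
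its radius that does not depend on its equations. Section~\ref{s:appl} gives
the application to modularity lifting and the examples.

\section{Proof of Theorems \ref{t:main} and \ref{t:general}}\label{s:proof}

Fix a module $M$ of level $N\ge2$ and write
\[
L=N-1,\qquad \Lambda=S/\sgo^L,\qquad \ov R=R/\sgo^LR,\qquad
\ov M=M/\sgo^LM .
\]
Let $R_\Lambda=R\hot_\Oc\Lambda$ and $f_i=y_i\otimes1-1\otimes y_i\in
R_\Lambda$. Then $R_\Lambda/(f_1,\dots,f_n)=\ov R$, so that $\ov M$ is an
$R_\Lambda$-module. It is finite and free over $\Lambda$.

The first lemma is a homological counterpart of Brochard's determinant lemma
\cite[Lemma 2.1]{Br}, in a form that allows $R$ to be singular. The case of
one variable is close to the weak lifting argument of \cite{ADS}. We do not
assume that the $f_i$ form a regular sequence.

\begin{lem}\label{l:key}
Suppose that $c\in R$ annihilates $\Ext^{n+1}_{R_\Lambda}(\ov M,-)$. Then
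multiplication by $c$ on $\ov M$ factors through a finite free $\ov R$-module.
\end{lem}

\begin{proof}
The derivation $\partial/\partial y_i$ maps $\sgo^N$ into $\sgo^L$. Hence
$s\mapsto s+\tau\,\partial s/\partial y_i$ defines a ring morphism
$\varphi_i:S/\sgo^N\to\Lambda[\tau]/(\tau^2)$. Put
\[
M_i=(M/\sgo^NM)\otimes_{S/\sgo^N,\,\varphi_i}\Lambda[\tau]/(\tau^2).
\]
This is an $R_\Lambda$-module, with $R$ acting on the first factor and
$\Lambda$ on the second. The element $f_i$ acts on it as $\tau$, and $f_j$
acts as zero for $j\ne i$. Since $M/\sgo^NM$ is free over $S/\sgo^N$, the
sequence
\[
0\to\ov M\xrightarrow{\ \tau\ }M_i\to\ov M\to0
\]
is exact. Splicing these sequences gives a resolution
\[
\Ec=\bigl(0\to\ov M\to M_n\to\dots\to M_1\to0\bigr)
\]
of $\ov M$, with $M_i$ in degree $i-1$ and $\ov M$ in degree $n$. It defines a
morphism $\xi:\ov M\to\ov M[n]$ in the derived category $D$ of
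$R_\Lambda$-modules. (If $n=0$, then $\xi$ is the identity.)

Let $K$ be the Koszul complex of $f_1,\dots,f_n$ over $R_\Lambda$, with
differential
\[
\partial(e_{j_1}\wedge\dots\wedge e_{j_i})=\sum_{l=1}^i(-1)^{i-l}f_{j_l}\,
e_{j_1}\wedge\dots\wedge\widehat{e_{j_l}}\wedge\dots\wedge e_{j_i}.
\]
For every $R_\Lambda$-module $X$ we have $\Hom_D(K,X[n])=X/(f_1,\dots,f_n)X$,
naturally in $X$. For $\ov u\in\ov M$, let $\iota_{\ov u}:K\to\ov M$ be the
chain map sending $1$ to $\ov u$. We claim that
\begin{equation}\label{e:id}
\xi\circ\iota_{\ov u}=\ov u\qquad\text{in }\Hom_D(K,\ov M[n])=\ov M .
\end{equation}
Lift $\ov u$ to $u\in M$. Define $K\to\Ec$ by sending
$e_1\wedge\dots\wedge e_i$ to $u\otimes1\in M_{i+1}$ for $0\le i<n$, sending
$e_1\wedge\dots\wedge e_n$ to $\ov u$, and sending the other basis elements to
zero. This is a chain map, because $f_j(u\otimes1)$ is equal in $M_i$ to
$u\otimes\tau$ if $j=i$ and to zero otherwise. It lifts $\iota_{\ov u}$, which
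proves \eqref{e:id}.

Now choose a surjection $\beta:R_\Lambda^r\to\ov M$, with kernel $Z$. The
image of $c\xi$ in $\Ext^{n+1}_{R_\Lambda}(\ov M,Z)$ is zero, so
$c\xi=\beta[n]\circ\xi'$ for some $\xi':\ov M\to R_\Lambda^r[n]$. Put
\[
\alpha(\ov u)=\xi'\circ\iota_{\ov u}\in\Hom_D(K,R_\Lambda^r[n])=\ov R{}^{\,r}.
\]
The map $\alpha$ is linear. By \eqref{e:id}, its composite with the map
$\ov R{}^{\,r}\to\ov M$ induced by $\beta$ is multiplication by $c$.
\end{proof}

Annihilating Ext groups by means of a resolution of the diagonal is a known
technique; see Iyengar and Takahashi \cite{IT}. What matters here is that the
same ideal $\jgo$ works for every $g$.

\begin{lem}\label{l:j}
\begin{enumerate}[label=(\arabic*)]
\item The ideal $\jgo$ annihilates $\Ext^{n+1}_{R_\Lambda}(\ov M,-)$.
\item If $z$ is a point of $B$ and $B_{\pgo_z}$ is regular, then
$\jgo\not\subset\pgo_z$.
\end{enumerate}
\end{lem}

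\begin{proof}
Let $F$ be a resolution of $B$ by finite free $B^e$-modules, and let
$\Omega=\partial F_{d+1}$. Every class in $\Ext^{d+1}_{B^e}(B,-)$ is a
push-forward of the class of $\partial:F_{d+1}\to\Omega$. Thus $\jgo$ is the
annihilator of this one class. As topological $\Oc$-modules, $B$ and $R$ are
products of copies of $\Oc$. Hence $B^e$ is flat over $B$, and
$R^e=R\hot_\Oc R$ is flat over $R$, through either factor.

(1) Let $c\in\jgo$, acting through the first factor. There is a map
$s_d:F_d\to F_{d+1}$ with $c\partial=\partial s_d\partial$ on $F_{d+1}$. By
exactness we can successively choose $s_i:F_i\to F_{i+1}$, for $i>d$, with
$c=\partial s_i+s_{i-1}\partial$ on $F_i$. So $c$ is homotopic to a chain map
that vanishes in degrees $>d$.

Write $R^e=B^e[[x,x']]$. Let $F'$ be the tensor product of
$F\otimes_{B^e}R^e$ with the Koszul complex of $x_1-x_1',\dots,x_g-x_g'$. This
is a free resolution of $R$ over $R^e$, on which $c$ is homotopic to a chain
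map that vanishes in degrees $>d+g=n$. Through the second factor, $F'$ is a
flat resolution of the $R$-module $R$. Therefore $F'\otimes_R\ov M$ is a
resolution of $\ov M$. Its terms are finite sums of copies of
$R\hot_\Oc\ov M$, which is free over $R_\Lambda$ because $\ov M$ is finite
free over $\Lambda$. The homotopy induces an $R_\Lambda$-linear homotopy on
this resolution, and (1) follows.

(2) Let $\pgo=\pgo_z$, and let $\mathfrak P$ be its inverse image in $B^e$.
Since $B/\pgo$ is finite over $\Oc$, the fibre of $B\to B^e$ at $\pgo$ is
$B\otimes_\Oc\kappa(\pgo)$, which is finite \'etale over $B[1/p]$. Hence
$B^e_{\mathfrak P}$ is regular of dimension $2\hgt\pgo$. Its regular quotient
$B_\pgo$ has projective dimension $\hgt\pgo\le d$, so
$\Ext^{d+1}_{B^e}(B,\Omega)$ vanishes at $\pgo$.
\end{proof}

\begin{defi}
For an $\Oc$-algebra $A$, let $\Vc(A)$ be the set of maps $v:A\to[0,\infty]$
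such that
\[
v(0)=\infty,\quad v(\pi)=1,\quad v(ff')=v(f)+v(f'),\quad
v(f+f')\ge\min(v(f),v(f')).
\]
We call these maps valuations. With the topology of pointwise convergence,
$\Vc(A)$ is compact and Hausdorff. For a finitely generated ideal $I$, the
function $v\mapsto v(I)$ is continuous.
\end{defi}

Let $v\in\Vc(R)$, and let $R\to V$ be a morphism to a valuation ring of rank
one that induces $v$. The module $\ov M\otimes_RV$ is finitely presented and
killed by $\pi^L$. It is therefore a sum of cyclic modules $V/\theta_jV$, where
the numbers $\omega_j(v)=v(\theta_j)$ can be arranged in decreasing order. Then
\[
\omega_j(v)=v(\Fitt_{j-1}\ov M)-v(\Fitt_j\ov M),
\]
and both terms are finite. So the $\omega_j$ are continuous functions on
$\Vc(R)$, and only finitely many of them are not identically zero. Put
\[
\rho(v)=\#\{\,j:\omega_j(v)>L\,v(\sgo)/2\,\}.
\]

\begin{lem}\label{l:rank}
\begin{enumerate}[label=(\arabic*)]
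\item The function $\rho$ is locally constant on
\[
U=\{v\in\Vc(R):2v(\jgo)<L\,v(\sgo)\}.
\]
\item If $z$ is a point of $R_0$ with $2\delta(z)<L$, then $M_0$ is free at
$\pgo_z$, of rank $\rho(v_z)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $v\in U$, and choose $c\in\jgo$ with $v(c)=v(\jgo)$. We have
$\ov R\otimes_RV=V/\theta V$ with $v(\theta)=L\,v(\sgo)$. By
Lemmas~\ref{l:key} and~\ref{l:j}, multiplication by $c$ on each summand
$V/\theta_jV$ factors through a free $V/\theta V$-module. Any map
$V/\theta_jV\to V/\theta V$ has its image in the ideal generated by
$\theta/\theta_j$. Hence $c\in(\theta_j,\theta/\theta_j)V$. Since
$v(c)<v(\theta)/2$, this shows that $\omega_j(v)\ne v(\theta)/2$ for all $j$.
The assertion follows by continuity.

(2) Let $R_1$ be the quotient of $R_0$ by its $\pi$-torsion. Then $M_0$ is an
$R_1$-module, and $M_0/\pi^LM_0=\ov M\otimes_RR_1$. Choose $c\in\jgo$ with
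$v_z(c)=\delta(z)$. Multiplication by $c$ on $M_0/\pi^LM_0$ factors through a
free $R_1/\pi^LR_1$-module.

Let $X$ be a finite $R_1$-module without $\pi$-torsion, and put
$W=\Ext^1_{R_1}(M_0,X)$. Since $\pi$ is a nonzerodivisor on $R_1$, $M_0$ and
$X$, there is an injection
\[
W/\pi^LW\hookrightarrow\Ext^1_{R_1}(M_0,X/\pi^LX)
=\Ext^1_{R_1/\pi^LR_1}(M_0/\pi^LM_0,X/\pi^LX).
\]
The right-hand side is killed by $c$. Thus $cW\subset\pi^LW$. As $v_z(c)<L$,
Nakayama's lemma shows that $z(c)$ kills $W\otimes_{R_1}\Oc_z$. In particular
$W_{\pgo_z}=0$. Taking for $X$ a first syzygy of $M_0$, we find that $M_0$ is
free at $\pgo_z$.

Now take $X=\Oc_z$. Then $W$ is itself an $\Oc_z$-module, so it is killed by
$z(c)$. It contains $\Ext^1_{\Oc_z}(M_0\otimes_{R_1}\Oc_z,\Oc_z)$, which is
dual to the torsion submodule of $M_0\otimes_{R_1}\Oc_z$. This torsion is
therefore killed by $z(c)$. Finally, $v_z(\sgo)=1$ and
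$\ov M\otimes_R\Oc_z=M_0\otimes_{R_1}\Oc_z/\pi^L\Oc_z$. So the number of
indices $j$ with $\omega_j(v_z)=L$ is the rank of $M_0$ at $z$, and the other
$\omega_j(v_z)$ are at most $\delta(z)<L/2$.
\end{proof}

It remains to join points by paths inside $U$. We use two known results.

\begin{prop}\label{p:known}
\begin{enumerate}[label=(\arabic*)]
\item Let a finite group $G$ act on a Hausdorff space $Y$. Every path in $Y/G$
lifts to $Y$, and the initial point of the lift can be prescribed.
\item Let $A$ be a normal complete local domain, flat over $\Oc$, and let
$\Xc$ be the Berkovich generic fibre of $\operatorname{Spf}A$. For any nonzero
$c\in A$, the locus $\{c\ne0\}\subset\Xc$ is arcwise connected.
\end{enumerate}
\end{prop}

Part (1) is \cite[Theorem II.6.2]{Bre}. In (2), the space $\Xc$ is normal and
connected, and the zero locus of $c$ is nowhere dense, by
\cite[Lemmas 7.1.9 and 7.3.5]{dJ} and the excellence of $A$. The complement of
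this zero locus is connected by Riemann's extension theorem
\cite[Proposition 3.3.14]{Be}, hence arcwise connected by
\cite[Theorem 3.2.1]{Be}.

Tubes like those in the next statement appear in the ramification theory of
Abbes and Saito \cite{AS}. In the proof we write elements of $\Oc_z$ as
polynomials in a uniformizer, as is done for Breuil--Kisin modules.

\begin{prop}\label{p:tube}
Let $A$ be a complete local domain, flat over $\Oc$, and let $J\subset A$ be a
nonzero ideal. There are constants $0<\eps\le1$ and $C_1\ge1$ with the
following property. Let $g\ge0$, let $I$ be a proper ideal of
$A'=A[[x_1,\dots,x_g]]$, and for $b\ge0$ put
\[
\Tc_I(b)=\{v\in\Vc(A'):v(I)\ge\eps,\ v(J)\le b\}.
\]
\begin{enumerate}[label=(\arabic*)]
\item If $z,z'$ are points of $A'$ with $v_z,v_{z'}\in\Tc_I(b)$, then $v_z$
and $v_{z'}$ are joined by a path in $\Tc_I(C_1(b+1))$.
\item If $\pi\in I$ and $A'/I$ is not Artinian, there are points $z$ with
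$v_z\in\Tc_I(C_1)$ and $v_z(\mgo_{A'})$ arbitrarily small.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: reduction to a Galois cover.}
Choose a subring $P=\Oc[[t_1,\dots,t_e]]$ over which $A$ is finite, and put
$P'=P[[x_1,\dots,x_g]]$. The integral closure of $P$ in a Galois closure of the
fraction field of $A$ is a complete local domain, finite over $A$. We may
replace $A$ by it, since points lift and paths restrict. For (2) we will show
that $v_z(\mgo_{P'})$ can be made small, which is enough for the original ring
too.

So assume that $A$ is normal and that a group $G$ of order $m$ acts on it, with
$A^G=P$. Then $(A')^G=P'$. By the conjugacy theorems for primes and valuations
\cite[V, \S2, no.~2, and VI, \S8, no.~6]{Bou}, the map $\Vc(A')\to\Vc(P')$ is
onto and its fibres are the $G$-orbits. By compactness it identifies $\Vc(P')$
with $\Vc(A')/G$.

We record the following fact. Let $v\in\Vc(A')$, let $r>0$, and let $\Delta$ be
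a subgroup of $\mathbb R$.
\begin{itemize}
\item[$(*)$] If all values $<r$ taken by $v$ on $P'$ lie in $\Delta$, then all
values $<r/m$ taken by $v$ on $A'$ lie in $\frac1{m!}\Delta$.
\end{itemize}
Indeed, an element $f\in A'$ satisfies an equation $\sum_{i=0}^mc_if^{m-i}=0$
with $c_i\in P'$ and $c_0=1$. Suppose that $v(f)<r/m$. The least valuation of a
term is at most $mv(f)<r$, and it is attained for two indices $i<j$. Then
$(j-i)v(f)=v(c_j)-v(c_i)$ lies in $\Delta$.

\emph{Step 2: the constants.}
Fix a nonzero $c\in J$ and let $\nu=\prod_{\sigma\in G}\sigma(c)\in P$. Let
$\mu$ be the least valuation of a coefficient of $\nu$, and let $\kappa$ be the
degree of a monomial whose coefficient has valuation $\mu$.

Let $w_P\in\Vc(P)$ be the Gauss valuation with $w_P(t_i)=1$ for all $i$. It has
finitely many extensions to $A$. They are points of the generic fibre of
$\operatorname{Spf}A$ at which $c\ne0$. Using Proposition~\ref{p:known}(2), fix
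finitely many paths in this locus joining them. By compactness there are
$\eps_0>0$ and $b_0$ such that $v(\mgo_A)\ge\eps_0$ and $v(c)\le b_0$ on these
paths. Put
\[
\eps=\min(\eps_0,1/m),\qquad C_1=\max(1,\,b_0,\,\mu+\kappa m).
\]
These constants depend only on $A$ and $J$. We regard $\Vc(A)$ as a subspace of
$\Vc(A')$ through the morphism $A'\to A$ that kills the $x_i$. The chosen paths
then lie in $\Tc_I(C_1)$, for every proper ideal $I$.

\emph{Step 3: valuations along an arc.}
Let $\Oc'$ be a finite unramified extension of $\Oc$, and let
$\gamma_1,\dots,\gamma_{e+g}\in T\Oc'[[T]]$. Define
\[
\gamma:P'\to\Oc'[[T,\eta_1,\dots,\eta_e]],\qquad
t_i\mapsto\gamma_i(T)+\eta_i,\quad x_i\mapsto\gamma_{e+i}(T).
\]
Let $\zeta$ be an element of positive valuation in a finite extension of
$\Oc'[1/p]$, and let $q\in(0,\infty]$ and $r\in[1,\infty]$. Write $v_E$ for the
valuation of $\ov E$ with $v_E(\pi)=1$. With the convention $0\cdot\infty=0$,
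the formula
\[
w_{\zeta,q,r}\Bigl(\sum b_{i,\alpha}(T-\zeta)^i\eta^\alpha\Bigr)
=\min_{i,\alpha}\bigl(v_E(b_{i,\alpha})+iq+|\alpha|r\bigr)
\]
defines a valuation $w=w_{\zeta,q,r}$ on $\Oc'[[T,\eta]]$, which depends
continuously on $(q,r)$. It has the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $w(T)<\infty$, all values $<1$ of $w$ lie in $\Z\,w(T)$. Indeed
$w(\pi,\eta_1,\dots,\eta_e)\ge1$, and modulo this ideal every nonzero series is
a unit times a power of $T$.
\item If $q=\infty$, every value $w(f)<r$ is equal to $v_E(f(\zeta,0))$.
\item $w(\gamma(\nu))\le\mu+\kappa r$. Indeed, if the coefficient of
$t^\alpha$ in $\pi^{-\mu}\nu$ is a unit, so is the coefficient of
$(T-\zeta)^0\eta^\alpha$ in $\gamma(\pi^{-\mu}\nu)$.
\end{enumerate}
Since $c$ divides $\nu$, property (c) gives $v(J)\le\mu+\kappa r$ for every
$v\in\Vc(A')$ above $w\circ\gamma$.

\emph{Step 4: proof of \textup{(1)}.}
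Let $v_z\in\Tc_I(b)$. Let $\varpi$ be a uniformizer of $\Oc_z$, and let $\Oc'$
be the maximal unramified extension of $\Oc$ in $\Oc_z$. As
$\Oc_z=\Oc'[\varpi]$, we can choose the $\gamma_i$ so that
$\gamma_i(\varpi)=z(t_i)$ and $\gamma_{e+i}(\varpi)=z(x_i)$. Put
$q_0=v_E(\varpi)$, and consider the path made of the three segments
\begin{align*}
&\text{(I)}&&w_{\varpi,\infty,r},&&r\text{ decreasing from }\infty\text{ to }1,\\
&\text{(II)}&&w_{\varpi,q,1},&&q\text{ decreasing from }\infty\text{ to }q_0,\\
&\text{(III)}&&w_{0,q,1},&&q\text{ increasing from }q_0\text{ to }\infty.
\end{align*}
The last two segments meet because $w_{\varpi,q_0,1}=w_{0,q_0,1}$. Parametrize
this path as $(w_\lambda)_{0\le\lambda\le1}$. The function $w_\lambda(T)$ is
positive, continuous and nondecreasing, and it is finite for $\lambda<1$. The
valuation $w_0\circ\gamma$ is the restriction of $v_z$ to $P'$. By
Proposition~\ref{p:known}(1), the path $(w_\lambda\circ\gamma)$ lifts to a path
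$(v_\lambda)$ in $\Vc(A')$ with $v_0=v_z$.

We first bound $v_\lambda(I)$ from below. On the open set where $\lambda<1$ and
$v_\lambda(I)<1/m$, the continuous function $v_\lambda(I)/w_\lambda(T)$ takes
values in $\frac1{m!}\Z$, by (a) and $(*)$. It is therefore locally constant,
and $v_\lambda(I)$ is nondecreasing on each interval contained in this set.
Since $v_0(I)\ge\eps$ and $\eps\le1/m$, we get $v_\lambda(I)\ge\eps$ for all
$\lambda$.

Next we bound $v_\lambda(J)$ from above. Put $r_0=m(b+1)$, and consider the
part of (I) where $r\ge r_0$. There, by (b) and $(*)$, the value
$v_\lambda(J)$ lies in $\frac1{m!}\Z\,q_0$ whenever it is less than $b+1$.
Since $v_0(J)\le b$, the function $v_\lambda(J)$ is constant on this part. On
the rest of the path we have $r\le r_0$, so that
$v_\lambda(J)\le\mu+\kappa m(b+1)$ by (c).

Thus the lifted path lies in $\Tc_I(C_1(b+1))$. Its end point $v_1$ is infinite
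on the $x_i$ and restricts to $w_P$ on $P$. It is therefore one of the finitely
many valuations of Step~2. The same holds for the path constructed from $z'$,
and the paths of Step~2 join the two end points.

\emph{Step 5: proof of \textup{(2)}.}
Normalizing a one-dimensional integral quotient of $A'/I$ gives a finite
morphism $\ov\gamma:A'\to\mathbb F[[T]]$ that kills $I$, where $\mathbb F$ is a
finite field. Let $\Oc'$ be unramified over $\Oc$ with residue field
$\mathbb F$, and let the $\gamma_i\in T\Oc'[[T]]$ lift the images of the
variables of $P'$. One of these images is nonzero; let $l$ be its order.

Let $j>l$ and $\zeta=\pi^{1/j}$. By (c), we can choose integral elements
$a_1,\dots,a_e$ of a finite extension of $E$ such that
$\gamma(\nu)(\zeta,\pi a_1,\dots,\pi a_e)$ has valuation at most $\mu+\kappa$.
For this it suffices that the residues of the $a_i$ avoid the zeros of one
nonzero polynomial. Composing $\gamma$ with evaluation at
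$(\zeta,\pi a_1,\dots,\pi a_e)$ gives a point of $P'$. Every point $z$ of $A'$
above it satisfies
\[
v_z(J)\le\mu+\kappa\le C_1,\qquad v_z(\mgo_{P'})\le l/j,\qquad
v_z(I\cap P')\ge1 .
\]
Let $s_1,\dots,s_k$ generate $I$, and let $X_1,\dots,X_k$ be indeterminates.
The coefficients of $\prod_{\sigma\in G}\sum_i\sigma(s_i)X_i$ lie in
$I\cap P'$. By Gauss's lemma, $\sum_{\sigma}v_z(\sigma I)\ge1$. After replacing
$z$ by some $z\circ\sigma$ we therefore have $v_z(I)\ge1/m\ge\eps$. Letting $j$
grow proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
A minimal prime of $B$ that contains $\jgo$ carries no point with
$\delta<\infty$, so it can be ignored. For each of the other minimal primes
$\qgo$, apply Proposition~\ref{p:tube} to $A=B/\qgo$ and $J=\jgo A$. Choose $C$
at least equal to $2+2C_1(C_1+1)/\eps$ for each of these finitely many primes.

Now fix $\qgo$, with its constants $\eps$ and $C_1$, and put
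$b'=C_1(C_1+1)(b+1)$. The inequality $N\ge C(b+1)$ gives $N\ge2$ and
$L\eps>2b'$. We identify $\Vc(R/\qgo R)$ with a subspace of $\Vc(R)$, and write
$\Tc_\sgo$ for the tubes of the ideal generated by $\sgo$. Then
$\Tc_\sgo(b')\subset U$. By Proposition~\ref{p:tube}(1) and
Lemma~\ref{l:rank}(1), the function $\rho$ takes a single value $\rho_0$ on the
points that lie in $\Tc_\sgo(\max(b,C_1))$. The points $z$ and $z'$ are among
them, because $v_z(\sgo)=v_{z'}(\sgo)=1$. Since $2b<L$, Lemma~\ref{l:rank}(2)
now gives (1) and (2), and shows that the rank is $\rho_0$.

Suppose that $\rho_0>0$ and that $R/\qgo R$ is not finite over $S$. As these
rings are complete, $R/(\qgo R+\mgo_SR)$ is not Artinian. By
Proposition~\ref{p:tube}(2), there are points $z''$ of $R/\qgo R$ whose
valuation $v$ satisfies $v(\mgo_S)\ge\eps$ and $v(\jgo)\le C_1$, with
$v(\mgo_R)$ arbitrarily small. These lie in $\Tc_\sgo(C_1)$. Hence
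$\rho(v)=\rho_0>0$, and $\omega_1(v)>\eps/2$.

On the other hand $M$ is finite over $S$, so $\mgo_R^{\,l}M\subset\mgo_SM$ for
some $l\ge1$. Then $\mgo_R^{\,l}$ kills the quotient $V/(\theta_1V+\mgo_SV)$ of
$(M/\mgo_SM)\otimes_RV$. This gives $l\,v(\mgo_R)\ge\eps/2$, a contradiction
when $v(\mgo_R)$ is small. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:j}(2), no maximal ideal of $B[1/p]$ contains $\jgo$. So
$\pi^a\in\jgo$ for some integer $a\ge0$, and $\delta(z)\le a$ for every point
$z$. Take an integer $N\ge C(a+1)$, and apply Theorem~\ref{t:general} with
$b=a$ and $\qgo=0$. The module $M_0[1/p]$ is free at every maximal ideal of
$R_0[1/p]$, always of the same rank. This rank is positive, since $M_0$ is
nonzero and has no $\pi$-torsion. Hence $M_0[1/p]$ is projective and faithful,
and $R$ is finite over $S$.
\end{proof}

\begin{rem}
If $B$ is a power series ring over $\Oc$, then $\jgo=B$. For $N=2$,
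Lemmas~\ref{l:key} and~\ref{l:j} then say that $M/\sgo M$ is free over
$R/\sgo R$, in agreement with \cite[Theorem 1.1]{Br}. In general, the only
quantities in $C$ that are not read off from $\jgo$ and a Noether normalization
are $\eps_0$ and $b_0$. They come from finitely many paths in the generic
fibres of fixed finite covers of the components of $B$.
\end{rem}

\section{Application to modularity lifting}\label{s:appl}

We recall the shape of the data in \cite[\S\S3.3--3.4]{Ki}. The ring $B$ is a
completed tensor product of framed local deformation rings. A framed global
deformation ring $\mathsf R$ acts on a module $H$ of automorphic forms through
a Hecke algebra. Allowing ramification at $h$ Taylor--Wiles primes congruent to
$1$ modulo $p^\ell$ gives a larger ring $\mathsf R_\ell$ and a larger module
$H_\ell$. The variables $y_1,\dots,y_h$ come from the diamond operators, and
$y_{h+1},\dots,y_n$ come from the framings.

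Abstractly, a \emph{Taylor--Wiles datum of level $\ell$} for $(B,\mathsf R,H)$
consists of a quotient $\mathsf R_\ell$ of $R=B[[x_1,\dots,x_g]]$, a local
morphism of $\Oc$-algebras $S\to\mathsf R_\ell$, and an $\mathsf R_\ell$-module
$H_\ell$, where $n=d+g$ as before, such that:
\begin{itemize}
\item $\mathsf R_\ell/\ago\mathsf R_\ell\simeq\mathsf R$ as $B$-algebras, and
$H_\ell/\ago H_\ell\simeq H$ as $\mathsf R$-modules;
\item $H_\ell$ is finite free over $S/\bgo$, for some ideal $\bgo$ contained in
$\bigl((1+y_i)^{p^\ell}-1:1\le i\le h\bigr)$.
\end{itemize}
Kisin's criterion derives the conclusion of the next theorem from the existence
of such data for all $\ell$.

\begin{thm}\label{t:kisin}
Assume that $B$ is a domain and that $B[1/p]$ is regular, and let $N$ be as in
Theorem~\ref{t:main}. Suppose that $H\ne0$ and that there is one Taylor--Wiles
datum of level $\ell\ge N-1$. Then $\mathsf R$ is finite over
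$\Oc[[y_{h+1},\dots,y_n]]$, and $H[1/p]$ is a finite, projective and faithful
$\mathsf R[1/p]$-module.
\end{thm}

\begin{proof}
Lift $S\to\mathsf R_\ell$ to a morphism $S\to R$. By induction on $\ell$ we
have $(1+y)^{p^\ell}-1\in(p,y)^{\ell+1}$, so $\bgo\subset\sgo^{\ell+1}\cap\ago$.
Hence $M=H_\ell$ is an $R$-module of level $\ell+1$, with $M_0=H$. By
Theorem~\ref{t:main}, the quotient $\mathsf R$ of $R_0$ is finite over
$S/\ago$, and $H[1/p]$ is faithful and projective over $R_0[1/p]$. Since $R_0$
acts on $H$ through $\mathsf R$, faithfulness forces
$R_0[1/p]=\mathsf R[1/p]$.
\end{proof}

In particular, the map from $\mathsf R$ to the Hecke algebra is injective after
inverting $p$. An argument that invokes Kisin's criterion therefore needs only
one set of auxiliary primes. Its level can be fixed from the local conditions,
before the global representation or the space of automorphic forms is chosen.
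For arbitrary local conditions, the same reduction together with
Theorem~\ref{t:general} gives the following.

\begin{cor}\label{c:comp}
Let $B$ be arbitrary, and let $C$ be as in Theorem~\ref{t:general}. Let $z,z'$
be points of $\mathsf R$ that lie over regular points of the same irreducible
component of $\Spec B$. Suppose that there is one Taylor--Wiles datum of level
\[
\ell\ge C\bigl(1+\max(\delta(z),\delta(z'))\bigr).
\]
Then $H$ has the same rank at $z$ and at $z'$. In particular, if $z'$ lies in
the support of $H$, so does $z$. \qed
\end{cor}

The following examples show that these statements are optimal, even for modules
that are free over a group ring.

\begin{prop}\label{p:sharp}
For every $\ell\ge1$ there is an example of each of the following two kinds,
with $d=n=h=1$ and $g=0$. In both, $M$ is an $R$-module that is free of rank
$2$ over $S/((1+y)^{p^\ell}-1)$, and $M_0$ has ranks $2$ and $0$ at two points
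$z_+,z_-$ of $R_0$.
\begin{enumerate}[label=(\arabic*)]
\item $B$ is a domain, depending on $\ell$, and $B[1/p]$ is regular.
\item $B=\Oc[[u,t]]/(t^2-u^3)$, the points $z_\pm$ are regular points of $B$,
and $\delta(z_\pm)\le C'\ell$ for a constant $C'$ independent of $\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $S=\Oc[[y]]$, let $k=\ell\,v_E(p)$, and put $u=y+\pi^{2k}$. Put
$w=y^2-\pi^{2k}y+\pi^{4k}$ in case (1), and $w=u^2$ in case (2). Let
$B=R=S[t]/(t^2-uw)$.

The ring $A=S/((1+y)^{p^\ell}-1)$ is the group ring $\Oc[\Z/p^\ell\Z]$. Let
$e\in A[1/p]$ be the idempotent of the trivial character. Then $ey=0$ and
$\pi^ke\in A$. Since $eu=e\pi^{2k}$ and $ew=e\pi^{4k}$, the matrix
\[
\Theta=(1-e)\begin{pmatrix}0&w\\u&0\end{pmatrix}
+e\begin{pmatrix}\pi^{3k}&0\\0&\pi^{3k}\end{pmatrix}
\]
has its entries in $A$, and $\Theta^2=uw$. Let $M=A^2$, with $t$ acting by
$\Theta$. Then $t$ acts on $M_0=\Oc^2$ as $\pi^{3k}$, whereas
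$R_0=\Oc[t]/(t^2-\pi^{6k})$. So $M_0$ has rank $2$ at the point
$z_+:t\mapsto\pi^{3k}$, and rank $0$ at the point $z_-:t\mapsto-\pi^{3k}$.

In case (1), the polynomial $uw=y^3+\pi^{6k}$ has simple roots. Hence $B$ is a
domain and $B[1/p]$ is regular.

In case (2), $B$ is the stated ring, and it is regular at every point where
$u\ne0$. As $B[1/p]$ is Jacobson, Lemma~\ref{l:j}(2) shows that
$(\pi u)^s\in\jgo$ for some $s$ independent of $\ell$. Therefore
$\delta(z_\pm)\le s(2k+1)$.
\end{proof}

\begin{rem}
By (1), no level works for all the rings of Theorem~\ref{t:main}. By (2), no
level works for all the points of a ring whose generic fibre has a cusp. In
Theorem~\ref{t:general} and Corollary~\ref{c:comp}, the level must therefore in
general grow at least linearly with $\delta$.
\end{rem}

\end{document}
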